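\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{fact}[df]{Fact}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\tl}{\mathfrak{t}}
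\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\Omin}{\mathcal{O}_{\min}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title[Minimal representations via localization]
{Minimal representations of real simple Lie groups via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tamori's classification of minimal representations of connected simple real Lie groups not of type $A$. After inverting a noncompact highest weight vector, the quotient of the enveloping algebra by the Joseph ideal becomes an algebra of Weyl type, and the minimal modules are the $K$-finite parts of its Fock modules. One argument gives existence, uniqueness and the $K$-types, and it uses no previously constructed minimal representation.\\
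\textit{Mathematics Subject Classification $2020$:} 22E46, 17B35.\\
\textit{Key Words and Phrases:} Minimal representation; Joseph ideal; Localization.
\end{abstract}

\maketitle

\section{introduction}\label{section:intro}

Let $G$ be a connected, simply connected simple real Lie group whose Lie algebra $\g$ is not of type $A$. Fix a Cartan decomposition $\g=\kk+\pp$, and let $K\subset G$ be the analytic subgroup belonging to $\kk$. Suppose for the moment that $\g_\C$ is simple. Joseph \cite{Jos76} attached to the minimal nilpotent orbit $\Omin\subset\g_\C$ a distinguished ideal $J_0$ of $U(\g_\C)$, and the irreducible $(\g_\C,K)$-modules with annihilator $J_0$ are called minimal. The oldest examples are the even and odd halves of the Weil representation.

Other examples were found by many methods; see \cite{Vog81,BK94,Tor97,BJ98} among others. Two obstructions are also classical. There is no minimal module when $\Omin$ misses $\pp_\C$, and, by a theorem of Howe and Vogan \cite[Theorem 2.13]{Vog81}, there is none for $\so(p,q)$ with $p,q\ge4$ and $p+q$ odd.

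H.~Tamori \cite[Theorem 4.1]{Tam19} proved that the known examples form a complete list. Extending an argument of Gan and Savin \cite{GS05}, he compares an arbitrary minimal module with a known one. The action of the center of $U(\kk_\C)$ confines its $K$-types to the Weyl group translates of a line. A case-by-case study of these translates produces a $K$-type shared with a known module, and a criterion of Kostant then gives an isomorphism. The constructions and the Howe--Vogan theorem are inputs to this proof. We consider the following question.

\begin{prob}
Can the classification be read off directly from the Joseph ideal?
\end{prob}

We show that it can. For a highest weight $\beta$ of $\pp_\C$, let $\rho_\beta$ be half the sum of the roots of $\kk_\C$ having positive inner product with $\beta$. If $\Omin$ meets $\pp_\C$, or if $\g$ is complex, then \emph{the minimal modules correspond bijectively to the classes modulo $\Z\beta$ of dominant integral weights on the lines $\C\beta-\rho_\beta$, and the members of a class are the highest weights of the $K$-types} (Proposition \ref{main-prop}). Tamori's theorem (Theorem \ref{main-thm}) follows by listing these weights. The resulting numbers are shown in Table \ref{number}.

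\begin{table}[ht]
\centering\small
\caption{Number of minimal $(\g_\C,K)$-modules}\label{number}
\begin{tabular}{p{0.78\textwidth}c}\toprule
$\g$&number\\\midrule
$\spp(n,\R)$ $(n\ge2)$&$4$\\\midrule
the other algebras of Hermitian type; $\spp(n,\C)$ $(n\ge2)$&$2$\\\midrule
compact algebras; $\so(n,1)$ $(n\ge6)$, $\spp(p,q)$ $(p,q\ge1)$, $\e_{6(-26)}$, $\f_{4(-20)}$; $\so(p,q)$ $(p,q\ge4$, $p+q$ odd$)$&$0$\\\midrule
all remaining algebras not of type $A$, real or complex&$1$\\\bottomrule
\end{tabular}
\end{table}

We recall related work. The pencil shape of the $K$-types, and the use of a highest weight vector of $\pp_\C$ that acts injectively, go back to Vogan \cite[Section 3]{Vog81}. The line appears in \cite{Tam19}, where it is located by means of the known modules. The shift by $\rho_\beta$ is the half-form correction found in Vogan's admissibility condition \cite[Theorem 8.7]{Vog91} and in the construction of Brylinski and Kostant \cite{BK94}. For general nilpotent orbits with boundary of codimension at least four, Losev and Yu \cite{LoY23}, following Leung and Yu \cite{LeY21}, classify Harish-Chandra modules in many cases by twisted local systems, using $W$-algebras and deformation quantization. Our parametrization may be viewed as an elementary counterpart of theirs for $\Omin$.

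Our tool is Joseph's own realization of $U(\g_\C)/J_0$ inside a localized enveloping algebra \cite{Jos76}; see \cite{Pre07,Liu26} for its relation to $W$-algebras. The point is to localize at a highest weight vector of $\pp_\C$. The Cartan decomposition then polarizes the associated Heisenberg algebra, and every minimal module embeds in a Fock module. In a Fock module the $\kk_\C$-highest weight vectors can be listed at sight. (The Fock modules depend on a complex parameter, in the manner of Mathieu's twisted localization \cite{Mat00}.)

Beyond textbook material we quote only Facts \ref{Joseph} and \ref{empty}, both of which are also used in \cite{Tam19}. The existence of the modules, the Howe--Vogan non-existence of minimal modules and Kostant's criterion all come out of the proof. Section \ref{section:preliminaries} includes a proof of Joseph's realization, Section \ref{section:ladders} contains the main argument, and Section \ref{section:classification} computes the tables.

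{\it Notation}: $\N=\{0,1,2,\ldots\}$. Killing forms are written $(\cdot,\cdot)$.

\section{preliminaries}\label{section:preliminaries}

This section fixes the definitions and describes the localization of the Joseph quotient.

Let $\s$ be a complex simple Lie algebra not of type $A$, identified with its dual by the Killing form. Let $\Omin$ be its minimal nilpotent orbit, so that $\overline{\Omin}=\Omin\cup\{0\}$.

\begin{fact}[{\cite{Jos76}, \cite[Theorem 3.1]{GS04}, \cite[Chapters III and V]{Gar82}}]\label{Joseph}
Exactly one completely prime two-sided ideal $J_0$ of $U(\s)$ has associated variety $\overline{\Omin}$. This ideal is maximal, and $\gr J_0$ is the prime ideal of all polynomials vanishing on $\Omin$.
\end{fact}

Put $A_0:=U(\s)/J_0$. With $G,\g,\kk,\pp,K$ as in Section \ref{section:intro}, there are two cases.
\begin{itemize}
\item[(R)] $\g_\C=\s$. We put $A:=A_0$.
\item[(C)] $\g$ is complex. Then $\g_\C=\s\oplus\s$, with $\kk_\C$ the diagonal and $\pp_\C$ the antidiagonal. We put $A:=A_0\otimes A_0$.
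\end{itemize}
The group $K$ is simply connected, and it is noncompact when $G/K$ is Hermitian. As in \cite{Tam19}, $(\g_\C,K)$-modules are required to be semisimple over $K$. Thus they are the $\g_\C$-modules which are direct sums of finite-dimensional irreducible $\kk_\C$-modules.

\begin{df}
An irreducible $(\g_\C,K)$-module is \emph{minimal} if its annihilator is the kernel of $U(\g_\C)\to A$.
\end{df}

The algebra $A_0$ is simple and infinite-dimensional, and its center is $\C$ by Schur's lemma. Hence $A$ is simple in both cases, and
\begin{equation}\label{no-fd}
\text{every nonzero $A$-module is faithful and infinite-dimensional.}
\end{equation}

\begin{fact}[{\cite[Corollary 5.9]{KO15}, \cite[Proposition 4.1]{Oku15}}]\label{empty}
In case {\rm(R)}, the set $\Omin\cap\pp_\C$ is empty if and only if $\g$ is compact or is one of $\so(n,1)$ $(n\ge6)$, $\spp(p,q)$ $(p,q\ge1)$, $\e_{6(-26)}$, $\f_{4(-20)}$.
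\end{fact}

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\s$ with $e\in\Omin$. It is the triple of the highest root for a suitable Borel subalgebra, and the eigenspaces $\s_j$ of $\ad h$ have the following familiar properties. We have $\s_2=\C e$ and $\s_j=0$ for $|j|>2$. The formula $[u,w]=\langle u,w\rangle e$ defines a symplectic form on $\s_1\neq0$. Finally $\s_0=\C h\oplus\mm$, where $\mm$ is the centralizer of the triple. The algebra $\mm$ is \emph{semisimple}, because outside type $A$ just one simple root is not orthogonal to the highest root.

Since $\ad e$ is nilpotent, the powers of $e$ form an Ore set in each algebra below. Put
\[
\nn:=\s_1+\s_2,\qquad \rr:=\C h+\nn,\qquad D:=U(\rr)[e^{-1}].
\]
The next two lemmas are essentially due to Joseph \cite{Jos76}.

\begin{lem}\label{realization}
The natural map $D\to A_0[e^{-1}]$ is an isomorphism. In particular $A_0\subset D$.
\end{lem}

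\begin{proof}
By the Bruhat decomposition, each orbit of the Borel subgroup on $\mathbb{P}(\Omin)$ passes through a root line. That subgroup preserves $\C e$, and $\C f$ is the only root line not orthogonal to $e$. So the points $x\in\overline{\Omin}$ with $(x,e)\ne0$ are the points
\[
x=c\exp(\ad(y+ze))f\qquad(c\in\C^\times,\ y\in\s_1,\ z\in\C).
\]
For such a point and $u\in\s_1$ we have
\[
(x,e)=c\,(f,e),\qquad (x,u)=c\,([y,f],u),\qquad (x,h)=cz\,(h,h).
\]
As $\ad f:\s_1\to\s_{-1}$ is bijective, these equations can be solved regularly for $c,y,z$. By Fact \ref{Joseph} we obtain
\begin{equation}\label{classical}
S(\rr)[e^{-1}]\xrightarrow{\ \sim\ }(\gr A_0)[e^{-1}].
\end{equation}
In particular $U(\rr)\to A_0$ is injective, and so is the map in the lemma.

For surjectivity, let $0\ne a\in A_0$ have filtration degree $d$ and $\ad h$-eigenvalue $j$. Then $2d-j\in\N$, and we prove $a\in D$ by induction on this number. By \eqref{classical}, for large $k$ there is $b\in U(\rr)$ of eigenvalue $j+2k$ such that $e^ka-b$ has degree less than $d+k$. Either $e^ka-b$ is zero or the induction hypothesis applies to it. In both cases $a\in D$.
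\end{proof}

Let $a_1,\dots,a_d,b_1,\dots,b_d$ be any basis of $\s_1$ with
\begin{equation}\label{Darboux}
[a_i,b_j]=\delta_{ij}e,\qquad[a_i,a_j]=[b_i,b_j]=0.
\end{equation}

\begin{lem}\label{Weil}
\begin{enumerate}
\item The centralizer of $\nn$ in $D$ is $\C[e^{\pm1}]$.
\item For $x\in\mm$, the following identity holds in $D$:
\[
x=\tfrac12e^{-1}\sum_i\bigl([x,b_i]a_i-[x,a_i]b_i\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ordered monomials $e^nb^Ia^Jh^k$ $(n\in\Z)$ form a basis of $D$. Since $e^{-1}he=h+2$, an element commuting with $e$ does not involve $h$. On such elements $\ad a_i=e\,\partial/\partial b_i$ and $\ad b_i=-e\,\partial/\partial a_i$, which gives the claim.

(2) Call the right-hand side $\omega(x)$. For $w\in\s_1$ we have $w=\sum_i(\langle a_i,w\rangle b_i-\langle b_i,w\rangle a_i)$. This and the $\mm$-invariance of $\langle\cdot,\cdot\rangle$ give $[\omega(x),w]=\frac12[x,w]+\frac12[x,w]$. Hence $x-\omega(x)$ commutes with $\nn$. It also commutes with $h$, so it is a scalar $c(x)$ by (1). The map $\omega$ is $\mm$-equivariant, because the tensor $\sum_i(b_i\otimes a_i-a_i\otimes b_i)$ is invariant. Therefore $c$ vanishes on $[\mm,\mm]=\mm$.
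\end{proof}

\section{parametrization by ladders}\label{section:ladders}

In this section we construct and classify the minimal modules without reference to the list of real forms.

Choose a Cartan subalgebra $\tl$ of $\kk$ and a positive system for $(\kk_\C,\tl_\C)$, and let $\kk^+$ be the sum of the positive root spaces. A weight $\mu\in\tl_\C^\vee$ is \emph{dominant integral} if $\mu(\alpha^\vee)\in\N$ for all simple roots $\alpha$; nothing is required on the center of $\kk$. The corresponding irreducible $K$-module is denoted by $V(\mu)$. For noncompact $\g$, the $K$-module $\pp_\C$ is irreducible unless $G/K$ is Hermitian, in which case it has two irreducible summands $\pp_\pm$, dual to each other.

For a highest weight $\beta$ of $\pp_\C$, put
\[
\rho_\beta:=\frac12\sum_{\beta(\alpha^\vee)>0}\alpha,\qquad \ell_\beta:=\C\beta-\rho_\beta,
\]
where $\alpha$ runs over roots of $\kk_\C$. For $\lambda\in\ell_\beta$, let $L(\lambda)$ be the set of dominant integral weights in $\lambda+\Z\beta$. A nonempty set of this form is called a \emph{$\beta$-ladder}.

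\begin{prop}\label{main-prop}
If $\g_\C$ is simple and $\Omin\cap\pp_\C=\emptyset$, then there is no minimal $(\g_\C,K)$-module. Otherwise the following hold.
\begin{enumerate}
\item Each $\beta$-ladder $L$ has the form $\mu_0+\N\beta$, and there is a minimal $(\g_\C,K)$-module $M(L)$ isomorphic to $\bigoplus_{\mu\in L}V(\mu)$ as a $K$-module.
\item Every minimal $(\g_\C,K)$-module is isomorphic to $M(L)$ for exactly one ladder $L$.
\end{enumerate}
\end{prop}

The proof rests on Lemmas \ref{beta} and \ref{Fock}. Until the end of the latter we assume that we are in case (C), or in case (R) with $\Omin\cap\pp_\C\ne\emptyset$. We fix a highest weight $\beta$ of $\pp_\C$.

\begin{lem}\label{beta}
\begin{enumerate}
\item In case {\rm(R)}, the highest weight vectors of $\pp_\C$ lie in $\Omin$.
\item The weight $\beta$ is nonzero on the Cartan subalgebra of each nonzero ideal of $\kk_\C$, and no simple root of $\kk_\C$ lies in $\C\beta$.
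\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\pp_\C$ is irreducible, apply Borel's fixed point theorem to the projective variety $\mathbb{P}(\Omin\cap\pp_\C)$. In the Hermitian case, a highest weight vector of $\pp_\pm$ commutes with $\kk^++\pp_\pm$, so it is a highest root vector of $\g_\C$.

(2) The first claim holds because $\kk_\C$ acts faithfully on $\pp_\C$, and hence on each of its irreducible summands. A simple root proportional to $\beta$ is dominant, so it is the root of an ideal $\mathfrak{sl}_2$ of $\kk_\C$. The first claim then forces $\kk\cong\su(2)$. This happens only for $\mathfrak{sl}(2,\C)$ and $\mathfrak{sl}(3,\R)$, which are of type $A$.
\end{proof}

We now choose the triple $(e,h,f)$ of Section \ref{section:preliminaries}.

In case (R), let $e\in\pp_\C$ be a highest weight vector of weight $\beta$, and let $\bar e$ be its conjugate with respect to $\g$. Then $[e,\bar e]\in\kk_\C$ has weight zero, so it lies in $\tl_\C$. Moreover $(x,[e,\bar e])=\beta(x)(e,\bar e)$ for $x\in\tl_\C$, and $(e,\bar e)>0$. So a multiple $f$ of $\bar e$ gives a triple with $h=\beta^\vee\in\tl_\C$. We put
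\[
E:=e,\qquad H:=h,\qquad \D:=D.
\]
In case (C), identify $\kk_\C$ with $\s$. Then $\beta$ is the highest root, and we take its triple. We put
\[
E:=(e,0),\qquad H:=(h,h),\qquad \D:=D\otimes D.
\]

By Lemma \ref{realization}, $\D$ is the localization of $A$ at the Ore set $\Sigma=\{e^n\}$ in case (R), and at $\Sigma=\{e^m\otimes e^n\}$ in case (C). In both cases $E$ has weight $\beta$, and $H=\beta^\vee$. Let $\kk_0$ be the centralizer of $H$ in $\kk_\C$, and let $\uu\subset\kk^+$ be the sum of the eigenspaces of $\ad H$ in $\kk_\C$ with positive eigenvalue. Then $2\rho_\beta$ is the trace of $\tl_\C$ on $\uu$.

For $\lambda\in\ell_\beta$ define the \emph{Fock module}
\[
P_\lambda:=\D\big/\bigl(\D\uu+\D(H-\lambda(H))\bigr),
\]
and let $v_\lambda$ be the class of $1$. Through $A\subset\D$ it is a $\g_\C$-module.

\begin{lem}\label{Fock}
\begin{enumerate}
\item The algebra $\uu$ acts locally nilpotently on $P_\lambda$, and the vectors $E^nv_\lambda$ $(n\in\Z)$ form a basis of the space of $\uu$-invariants.
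\item The vector $E^nv_\lambda$ is killed by $\kk^+$ and has weight $\lambda+n\beta$.
\item Every nonzero $\kk_\C$-submodule of $P_\lambda$ contains some $E^nv_\lambda$. The $\D$-module $P_\lambda$ is simple, and $P_{\lambda+\beta}\cong P_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In case (R) the Cartan involution preserves each $\s_j$, and $\s_2\subset\pp_\C$. Thus $\uu=\s_1\cap\kk_\C$. Both $\uu$ and $\s_1\cap\pp_\C$ are abelian, since their brackets lie in $\s_2\cap\kk_\C=0$. So they are complementary Lagrangian subspaces of $\s_1$. In \eqref{Darboux} we may therefore take root vectors $a_i\in\uu$, of weights $\alpha_i$, and vectors $b_i\in\pp_\C$, of weights $\beta-\alpha_i$. By the Poincar\'e--Birkhoff--Witt theorem, $P_\lambda$ is free of rank one over $\C[e^{\pm1},b_1,\dots,b_d]$ with generator $v_\lambda$. The element $a_i$ acts by $e\,\partial/\partial b_i$, and the claim follows.

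In case (C), $\uu$ is the diagonal copy of $\nn$. Let $\chi$ be the character of $\rr$ with $\chi(h)=\lambda(H)$ and $\chi(\nn)=0$. Make $D$ a $\D$-module by
\[
(x,y)\cdot w:=xw-wy+\chi(y)w\qquad(x,y\in\rr).
\]
The vector $1$ satisfies the defining relations of $v_\lambda$, so there is a homomorphism $P_\lambda\to D$ sending $(w\otimes1)v_\lambda$ to $w$. The same relations show that $(D\otimes1)v_\lambda$ is stable under $1\otimes\rr$ and $1\otimes e^{-1}$, so it equals $P_\lambda$. Hence $P_\lambda\cong D$. Here $\uu$ acts by commutators with $\nn$, which is a locally nilpotent action, and Lemma \ref{Weil}(1) gives the invariants.

(2) The algebra $\kk_0$ preserves the $\uu$-invariants and commutes with $H$. The $H$-eigenvalues $\lambda(H)+2n$ of the vectors $E^nv_\lambda$ are distinct, so $\kk_0$ acts on each of these vectors by a character. Hence they are weight vectors, and they are killed by $\kk^+\subset\uu+[\kk_0,\kk_0]$.

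Since $\tl_\C=\C H\oplus\ker\beta$, it remains to show that $x\in\ker\beta$ acts on $v_\lambda$ by $-\rho_\beta(x)$. Such an $x$ lies in $\mm$. In case (R), Lemma \ref{Weil}(2) gives
\[
xv_\lambda=-\tfrac12e^{-1}\sum_i\alpha_i(x)(b_ia_i+a_ib_i)v_\lambda=-\tfrac12\sum_i\alpha_i(x)\,v_\lambda=-\rho_\beta(x)v_\lambda.
\]
In case (C) we have $\mm=[\kk_0,\kk_0]$. The weight of $v_\lambda$ and $\rho_\beta$ are both restrictions of characters of $\kk_0$, so both vanish at $x$.

(3) By (1), a nonzero $\kk_\C$-submodule contains a nonzero $\uu$-invariant, and hence one which is an eigenvector of $H$. This is a multiple of some $E^nv_\lambda$. Each of these vectors generates $P_\lambda$ over $\D$, so $P_\lambda$ is simple. Finally, $v_{\lambda+\beta}\mapsto Ev_\lambda$ defines a nonzero homomorphism between simple modules.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main-prop}]
Suppose first that $\g_\C$ is simple and $\Omin\cap\pp_\C=\emptyset$. If $M$ is minimal and $V\subset M$ is a $K$-type, filter $M$ by the subspaces $U_n(\g_\C)V$. Then $\gr M$ is a finitely generated $S(\g_\C)$-module killed by $\gr J_0$ and by $\kk_\C$. Its support lies in $\overline{\Omin}\cap\pp_\C=\{0\}$. So $M$ is finite-dimensional, contrary to \eqref{no-fd}. We turn to the other cases.

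(1) Let $M_\lambda$ be the $\g_\C$-submodule of $\kk_\C$-finite vectors in $P_\lambda$. Since $v_\lambda$ is a weight vector, $\tl_\C$ acts semisimply on $P_\lambda$. Thus $M_\lambda$ is a $(\g_\C,K)$-module. By Lemma \ref{Fock}, its highest weight vectors are, up to scalars, those $E^nv_\lambda$ which are $\kk_\C$-finite.

We claim that $v=E^nv_\lambda$ is $\kk_\C$-finite exactly when $\mu=\lambda+n\beta$ is dominant integral. Necessity is clear. Conversely, let $\mu$ be dominant integral, let $\alpha$ be a simple root, and let $y_\alpha\in\kk_\C$ be a root vector for $-\alpha$. Put $m=\mu(\alpha^\vee)+1$. The vector $y_\alpha^mv$ is killed by $\kk^+$. Its weight $\mu-m\alpha$ is not on $\ell_\beta$ by Lemma \ref{beta}(2), so it vanishes by Lemma \ref{Fock}. These relations imply that $U(\kk_\C)v$ is finite-dimensional \cite[Theorem 21.4]{Hum78}. We have proved that
\[
M_\lambda\cong\bigoplus_{\mu\in L(\lambda)}V(\mu).
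\]

Assume that $L=L(\lambda)$ is nonempty. The weight $\beta$ is dominant integral, and it is positive on some simple coroot because $\uu\ne0$. Hence $L=\mu_0+\N\beta$ for some $\mu_0$. A nonzero $\g_\C$-submodule $N$ of $M_\lambda$ contains some $E^nv_\lambda$, and therefore $E^kv_\lambda$ for all $k\ge n$. So $M_\lambda/N$ is a finite-dimensional $A$-module, and it is zero by \eqref{no-fd}. Thus $M_\lambda$ is irreducible, and it is minimal by \eqref{no-fd} again. By Lemma \ref{Fock}(3) it depends only on $L$ up to isomorphism. We denote it by $M(L)$.

(2) Let $M$ be minimal. Some highest weight vector $X$ of $\pp_\C$ does not act locally nilpotently on $M$. Indeed, otherwise $K$-conjugates of highest weight vectors would give a basis $X_1,\dots,X_r$ of $\pp_\C$ acting locally nilpotently. Then $M=\C[X_1]\cdots\C[X_r]V$, for any $K$-type $V\subset M$, would be finite-dimensional.

Let $\beta$ be the weight of $X$. We may assume that $X=e$ in case (R) and $X=(e,-e)$ in case (C). Since $\ad X$ is nilpotent, the vectors killed by a power of $X$ form a submodule of $M$. It is proper, so $X$ acts injectively.

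Take a highest weight vector $v$ of a $K$-type in $M$. No element of $\Sigma$ kills $v$. This is clear in case (R). In case (C) we have $(e,e)v=0$, whence $(e^m\otimes e^n)v=\pm2^{-m-n}X^{m+n}v\ne0$. So $v$ survives in the localization $\D\otimes_AM$, and the irreducible module $M$ embeds there.

Now $\uu v=0$, and $Hv=\lambda(H)v$ for a unique $\lambda\in\ell_\beta$. Hence $\D v$ is a nonzero quotient of the simple module $P_\lambda$, that is, $\D v\cong P_\lambda$. This embeds $M=Av$ in $M_\lambda$. Therefore $L(\lambda)\neq\emptyset$ and $M\cong M(L(\lambda))$. The ladder is determined by the $K$-types of $M$.
\end{proof}

\section{classification}\label{section:classification}

We keep the notation of Section \ref{section:ladders}. Put $\kk_{ss}=[\kk,\kk]$, and write $\beta_{ss}$ for the semisimple part of $\beta$. In the Hermitian case, let $Z$ be the central element of $\kk_\C$ acting by $\pm1$ on $\pp_\pm$, and let $\C_t$ be the character of the center with $Z\mapsto t$.

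\begin{thm}[{Tamori \cite[Theorem 4.1]{Tam19}}]\label{main-thm}
Let $G$ be a connected, simply connected simple real Lie group not of type $A$.
\begin{enumerate}
\item Each minimal $(\g_\C,K)$-module decomposes under $K$ as
\[
\bigoplus_{n\ge0}V(\mu_0+n\beta),
\]
with $\mu_0$ dominant integral and $\beta$ a highest weight of $\pp_\C$.
\item Let $\g_\C$ be simple. The minimal modules correspond bijectively to the minimal $K$-types $V(\mu_0)$ listed in Tables \ref{Hermitian} and \ref{non-Hermitian}. On each of them $K$ acts through a compact group which it covers. More precisely:
\begin{enumerate}
\item For $\spp(n,\R)$ $(n\ge2)$ there are four: the two halves of the Weil representation and their complex conjugates. Each is a highest or lowest weight module.
\item For the other algebras of Hermitian type there are two, a highest weight module and a lowest weight module. They are complex conjugate, and $\dim V(\mu_0)=1$.
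\item There is none for compact $\g$, for $\so(n,1)$ $(n\ge6)$, $\spp(p,q)$ $(p,q\ge1)$, $\e_{6(-26)}$, $\f_{4(-20)}$, or for $\so(p,q)$ with $p,q\ge4$ and $p+q$ odd.
\item There is exactly one for each algebra in Table \ref{non-Hermitian}.
\end{enumerate}
\item Let $\g$ be complex. The bimodule $U(\s)/J_0$ is minimal and has a nonzero $K$-fixed vector. It is the only minimal module unless $\g=\spp(n,\C)$ $(n\ge2)$. In that case there is exactly one more, whose minimal $K$-type is the defining representation $\C^{2n}$ of $\mathrm{Sp}(n)$. These two modules are the restrictions of the two halves of the Weil representation of $\spp(2n,\R)$, where $\spp(n,\C)$ is embedded by regarding $\C^{2n}$ as a real symplectic space.
\end{enumerate}
\end{thm}

In the tables, $\varpi_i$ are the fundamental weights in Bourbaki's numbering and $\varpi$ is the fundamental weight of $\su(2)$. The highest weight of the vector representation of $\so(m)$ is written $\epsilon$, and $\mathcal{H}^k(\C^m)$ is the space of harmonic polynomials of degree $k$. A prime refers to the second summand of $\kk$. The column $t_0$ is defined by $\mu_0=t_0\beta-\rho_\beta$. In Table \ref{Hermitian} the columns $\beta_{ss}$ and $2\rho_\beta$ refer to $\pp_+$.

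\begin{table}[ht]
\centering\small
\caption{Minimal modules when $G/K$ is Hermitian}\label{Hermitian}
\begin{tabular}{cccccc}\toprule
$\g$&$\kk_{ss}$&$\beta_{ss}$&$2\rho_\beta$&$t_0$&$V(\mu_0)$\\\midrule
$\so(p,2)$, $p\ge5$&$\so(p)$&$\epsilon$&$(p-2)\epsilon$&$(p-2)/2$&$\C\boxtimes\C_{\pm(p-2)/2}$\\
$\spp(n,\R)$, $n\ge2$&$\su(n)$&$2\varpi_1$&$n\varpi_1$&$n/4$&$\C\boxtimes\C_{\pm n/4}$\\
&&&&$(n+2)/4$&$\C^n\boxtimes\C_{(n+2)/4}$,\\
&&&&&$\wedge^{n-1}\C^n\boxtimes\C_{-(n+2)/4}$\\
$\so^*(2n)$, $n\ge4$&$\su(n)$&$\varpi_2$&$n\varpi_2$&$n/2$&$\C\boxtimes\C_{\pm n/2}$\\
$\e_{6(-14)}$&$\so(10)$&$\varpi_5$&$8\varpi_5$&$4$&$\C\boxtimes\C_{\pm4}$\\
$\e_{7(-25)}$&$\e_6$&$\varpi_1$&$12\varpi_1$&$6$&$\C\boxtimes\C_{\pm6}$\\\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}
\caption{Minimal modules when $\g_\C$ is simple and $G/K$ is not Hermitian}\label{non-Hermitian}
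\begin{tabular}{cccccc}\toprule
$\g$&$\kk$&$\beta$&$2\rho_\beta$&$t_0$&$V(\mu_0)$\\\midrule
$\so(p,q)$&$\so(p)+\so(q)$&$\epsilon+\epsilon'$&$(p-2)\epsilon+(q-2)\epsilon'$&$\frac{p-2}2$&$\C\boxtimes\mathcal{H}^{\frac{p-q}2}(\C^q)$\\
\multicolumn{6}{l}{\quad$(p\ge q\ge3,\ p+q\ge8\text{ even})$}\\
$\so(p,3)$&$\so(p)+\su(2)$&$\epsilon+2\varpi'$&$(p-2)\epsilon+2\varpi'$&$\frac{p-2}2$&$\C\boxtimes S^{p-3}(\C^2)$\\
\multicolumn{6}{l}{\quad$(p\ge4\text{ even})$}\\
$\f_{4(4)}$&$\spp(3)+\su(2)$&$\varpi_3+\varpi'$&$4\varpi_3+2\varpi'$&$2$&$\C\boxtimes\C^2$\\
$\e_{6(2)}$&$\su(6)+\su(2)$&$\varpi_3+\varpi'$&$6\varpi_3+2\varpi'$&$3$&$\C\boxtimes S^2(\C^2)$\\
$\e_{7(-5)}$&$\so(12)+\su(2)$&$\varpi_6+\varpi'$&$10\varpi_6+2\varpi'$&$5$&$\C\boxtimes S^4(\C^2)$\\
$\e_{8(-24)}$&$\e_7+\su(2)$&$\varpi_7+\varpi'$&$18\varpi_7+2\varpi'$&$9$&$\C\boxtimes S^8(\C^2)$\\
$\g_{2(2)}$&$\su(2)_{\rm short}+\su(2)_{\rm long}$&$3\varpi+\varpi'$&$2\varpi+2\varpi'$&$1$&$S^2(\C^2)\boxtimes\C$\\
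$\e_{6(6)}$&$\spp(4)$&$\varpi_4$&$5\varpi_4$&$5/2$&$\C$\\
$\e_{7(7)}$&$\su(8)$&$\varpi_4$&$8\varpi_4$&$4$&$\C$\\
$\e_{8(8)}$&$\so(16)$&$\varpi_8$&$14\varpi_8$&$7$&$\C$\\\bottomrule
\end{tabular}
\end{table}

\begin{rem}
A central subgroup of $G$ lies in $K$ and acts on a minimal module by scalars. So the minimal modules of a quotient of $G$ are those for which $V(\mu_0)$ descends.
\end{rem}

Part (1) of the theorem is contained in Proposition \ref{main-prop}. For the rest we have to list the ladders. The columns $\kk$ and $\beta$ of the tables are Cartan's standard data, and the column $2\rho_\beta$ comes from the next lemma.

\begin{lem}\label{Coxeter}
In case {\rm(R)} with $\Omin\cap\pp_\C\ne\emptyset$, each simple ideal of $\kk_\C$ has exactly one simple root $\alpha$ with $\beta(\alpha^\vee)>0$. The value $2\rho_\beta(\alpha^\vee)$ is the dual Coxeter number of that ideal. The weight $\rho_\beta$ vanishes on all other simple coroots and on the center.
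\end{lem}

\begin{proof}
Let $\phi$ be the highest root of the ideal. Since $\uu\subset\s_1$, Lemma \ref{beta}(2) gives $\phi(H)=1$. So $\alpha$ is unique, and the part of $\uu$ in the ideal is an irreducible $\kk_0$-module with highest weight $\phi$ and lowest weight $\alpha$. Let $w$ be the longest element of the Weyl group of $\kk_0$, and let $\rho$ be half the sum of the positive roots of $\kk_\C$. Then $w\alpha=\phi$ and $2\rho_\beta=\rho+w\rho$. Hence $2\rho_\beta(\alpha^\vee)=1+\rho(\phi^\vee)$, which is the dual Coxeter number. The last assertion holds because $\rho_\beta$ is a rational combination of roots and extends to a character of $\kk_0$.
\end{proof}

The dual Coxeter numbers of $\su(n)$, $\so(m)$ $(m\ge5)$, $\spp(n)$, $\e_6$ and $\e_7$ are $n$, $m-2$, $n+1$, $12$ and $18$.

\begin{proof}[Proof of Theorem \ref{main-thm}]
\emph{The ladders in case {\rm(R)}.} The algebras in Fact \ref{empty} have no minimal module by Proposition \ref{main-prop}. The remaining ones are those of Table \ref{Hermitian}, the exceptional algebras of Table \ref{non-Hermitian}, and $\so(p,q)$ with $p\ge q\ge3$ and $p\ge4$.

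In the last case, a summand $\so(m)$ of $\kk$ contributes $(m-2)\epsilon$ to $2\rho_\beta$; this is also true for $m=3,4$. So
\[
t\beta-\rho_\beta=\Bigl(t-\frac{p-2}2\Bigr)\epsilon+\Bigl(t-\frac{q-2}2\Bigr)\epsilon'.
\]
A weight $a\epsilon$ of $\so(m)$ is dominant integral exactly for $a\in\N$ if $m\ge4$, and for $a\in\frac12\N$ if $m=3$. Thus there is no ladder if $q\ge4$ and $p+q$ is odd. Otherwise there is exactly one, and $\mu_0=\frac{p-q}2\epsilon'$.

In each of the other rows we read off directly when $t\beta-\rho_\beta$ is dominant integral. For $\spp(n,\R)$ the condition is $2t-n/2\in\N$, which gives two ladders, starting at $t_0=n/4$ and $t_0=(n+2)/4$. Everywhere else it is $t\in t_0+\N$, which gives one ladder. Replacing $\pp_+$ by $\pp_-$ replaces all $K$-types by their duals. This proves the tables and all the numbers in (2).

\emph{The Hermitian case.} If $\beta$ belongs to $\pp_\pm$, then $Z$ acts on $V(\mu_0+n\beta)$ by $\pm(t_0+n)$. Hence $\pp_\mp$ kills $V(\mu_0)$, and the module is a lowest or highest weight module. Since $t_0\in\frac14\Z$, the element $\exp(8\pi\sqrt{-1}Z)$ acts trivially, and the quotient of $K$ by the subgroup it generates is compact. (In the non-Hermitian case $K$ itself is compact.) Complex conjugation preserves $J_0$, by the uniqueness in Fact \ref{Joseph}, and it changes the signs of the eigenvalues of $Z$. So it exchanges the modules belonging to $\pp_+$ with those belonging to $\pp_-$.

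\emph{The ladders in case {\rm(C)}.} We saw in the proof of Lemma \ref{Fock} that $\rho_\beta$ vanishes on $\ker\beta$, so $\ell_\beta=\C\beta$. The highest root $\beta$ is a fundamental weight except in type $C$, where $\beta=2\varpi_1$. The ladders are therefore $\N\beta$ and, in type $C$ only, $\varpi_1+\N\beta$.

Let $\s\oplus\s$ act on $A_0$ by $(x,y)a=xa-ay$. The principal anti-automorphism of $U(\s)$ preserves $J_0$ by uniqueness, so this is an $A$-module. It is irreducible because $J_0$ is maximal, and $1$ is $K$-fixed. Hence it is $M(\N\beta)$.

\emph{The Weil representation.} For a complex symplectic space $W$ of dimension at least four, $U(\spp(W))$ maps onto the even part of the Weyl algebra of $W$. The associated graded map is the surjective pullback along $w\mapsto w^2\in S^2W=\spp(W)$, and this map has image $\overline{\Omin}$. So the kernel is completely prime with associated variety $\overline{\Omin}$, and it equals $J_0$. Thus the two irreducible halves of the Weil representation of $\spp(n,\R)$ are minimal. Their $K$-types are distinct, and the eigenvalues of $Z$ on them all have the same sign. Together with their conjugates they account for all four modules.

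Finally let $\g=\spp(n,\C)\subset\spp(2n,\R)$. The complexification of the real symplectic space $\C^{2n}$ is an orthogonal sum of two symplectic spaces, one for each factor of $\g_\C=\s\oplus\s$. By the previous paragraph, the Weil representation of $\spp(2n,\R)$ restricts to an $A$-module. Under $\mathrm{Sp}(n)$ it is $\bigoplus_kS^k(\C^{2n})=\bigoplus_kV(k\varpi_1)$. The $K$-types of each half therefore run once through one of the two ladders. Any nonzero submodule of a half has an irreducible subquotient. This subquotient is minimal, so it already contains all those $K$-types. Hence both halves are irreducible, and they are $M(\N\beta)$ and $M(\varpi_1+\N\beta)$.
\end{proof}

\section{Corollaries}

Kostant's criterion, which is the starting point of \cite{Tam19}, is here a consequence of the classification.

\begin{cor}[{cf.\ \cite[Proposition 4.10]{GS05}}]
Each $K$-type occurs at most once in a minimal $(\g_\C,K)$-module, and non-isomorphic minimal modules have no $K$-type in common.
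\end{cor}

\begin{proof}
By Proposition \ref{main-prop} it suffices to see that distinct ladders are disjoint. For a fixed $\beta$ they lie in different cosets of $\Z\beta$. Ladders for $\pp_+$ and for $\pp_-$ are separated by the sign of $Z$, because $t_0>0$.
\end{proof}

\begin{rem}
Lemma \ref{beta}(2) is essential for the existence proof. For $\mathfrak{sl}(3,\R)$ the weight $\beta$ is twice the simple root of $\kk_\C$, and the line carries four ladders. However, each of the corresponding ideals admits at most three minimal modules \cite{Tam23}.
\end{rem}

\begin{rem}
Our argument neither uses nor proves unitarizability. That property is deduced from Theorem \ref{main-thm} and the known unitary constructions in \cite[Corollary 5.1]{Tam19}.
\end{rem}

\end{document}
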